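\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\res}{{\rm res}}

\begin{document}

\title[A Liouville argument for twistor sections]{A Liouville argument for the
twistor space of rank one local systems on open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14D21; Secondary 14C30, 32J25}

\keywords{Harmonic bundle, Logarithmic connection, Monodromy,
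Parabolic structure, Twistor space}

\begin{abstract}
Simpson identified the tame harmonic line bundles on an open variety with the
$\sigma$-invariant sections of the logarithmic Deligne--Hitchin space, modulo
meromorphic gauge transformations, and showed that the weight two residue of a
section records the parabolic weight. We give a short proof which needs neither
Hodge theory nor an existence theorem for harmonic metrics. Once its Higgs field
has been cancelled by a tensor product, an invariant section can be divided by
$\lambda$, and its monodromy is then constant by Liouville's theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Consider an open variety $U=X-D$, the complement of a simple normal crossings
divisor $D=D_1+\ldots +D_k$ in a connected complex projective manifold of any
dimension. Line bundles with logarithmic $\lambda$-connection, on $X$ and on its
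conjugate, fit together into a twistor space $M_{\rm DH}(X,\log D)\to \pp^1$. It
carries an antipodal involution $\sigma$ and an action of the meromorphic gauge
group $\Gg =\zz^k$. The main result of Simpson's paper
\cite[Theorems 6.4 and 6.7]{weight2} says that the preferred sections of tame
harmonic line bundles give an isomorphism
$$
M_{\rm har}(U)\cong \Gamma (\pp^1,M_{\rm DH}(X,\log D))^{\sigma}/\Gg ,
$$
and that the residue along $D_j$, an invariant section of $\Oo_{\pp^1}(2)$, encodes
both the parabolic weight and the residue of the harmonic bundle at every
$\lambda$. Our purpose is to give an elementary proof of these statements.

The original proof evaluates an invariant section at one value of $\lambda$, puts
a parabolic structure on the result, checks that its Chern class vanishes, and
applies the existence theorem for harmonic metrics. It then has to compare the
new preferred section with the given section. This uses Mochizuki's results on
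the KMS-spectrum \cite{Mochizuki}, an exact sequence for the weight filtration of
$M_{\rm DH}$, and the weight one property of the twistor space of $X$.

We read the harmonic bundle directly from the section. A tame harmonic line
bundle is just a unitary character together with a closed logarithmic one-form.
The form should be the Higgs field of the section at $\lambda =0$, and we cancel
this Higgs field by tensoring with a preferred section. What remains is a family
of $\lambda$-connections which is divisible by $\lambda$. Its monodromy along any
loop is therefore an entire function of $\lambda$. Invariance under $\sigma$ makes
this function bounded, so it is constant, and the constant has modulus one. This
is the unitary character.

In \S\ref{sec-prelim} and \S\ref{sec-glue} we recall the definitions and write
down the invariance condition. In \S\ref{sec-general} we compute the preferred
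sections by a single local formula and carry out the argument above. The results
of \cite{weight2} which we need are proved along the way.

The twistor space goes back to Hitchin \cite{Hitchin} and Deligne, see
\cite{hfnac}. Its rank one version on a compact curve is studied in
\cite{GoldmanXia} \cite{BiswasHeller}. The closest antecedent of our argument is
due to Saito \cite[2.3]{Saito}, who determines the monodromy of a smooth rank one
twistor module on a compact K\"ahler manifold, and comments on the case of
$\cc^{\ast}$ in \cite[2.5(iii)]{Saito}. The idea of playing regularity at
$\lambda =0$ against the antipodal symmetry is already there. He takes a logarithm
of the monodromy, splits it by the Hodge decomposition, and controls its Laurent
coefficients using the Picard variety. Cancelling the Higgs field lets us omit
those steps, and it treats the divisor and all components of the moduli space at
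once. Our local formula is the standard rank one model of a tame harmonic bundle,
see \cite{hbnc} \cite{Mochizuki} \cite[Example 1.35]{Sabbah}, and the resulting
weights and residues are the functions ${\mathfrak p}$ and ${\mathfrak e}$ of
\cite[\S 2.1.7]{Mochizuki}. Harmonic metrics on logarithmic flat line bundles are
treated directly in \cite[\S 6]{CDHP}, and twistor spaces of higher rank on open
curves are constructed in \cite{ranktwo} \cite{opencurve}.

\section{Preliminary definitions}
\label{sec-prelim}

We work in the complex analytic category, and fix $i=\sqrt{-1}$. An {\em adapted
polydisc} is a small coordinate polydisc $V\subset X$ in which each $D_j$ meeting
$V$ is a coordinate hyperplane $z_j=0$. Sums and products in local formulas run
over these $j$. Let $\gamma_j\in H_1(U,\zz )$ be the class of a small positive
loop around $D_j$.

A closed logarithmic one-form on $V$ has constant residues $c_j$, so by the
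Poincar\'e lemma it can be written as
\begin{equation}
\label{closed}
\sum c_j\frac{dz_j}{z_j}+df,\qquad f\in \Oo (V).
\end{equation}

\subsection{Logarithmic connections}
\label{sub-log}

A {\em logarithmic $\lambda$-connection} on a holomorphic line bundle $L$ over $X$
is an operator given in local frames by $\nabla =\lambda d+A$, with $A$ a section of
$\Omega^1_X(\log D)$. Multiplying the frame by a unit $u$ adds $\lambda\, du/u$ to
$A$. We always require integrability, that is $\lambda\, dA=0$. The residue along
$D_j$ is a holomorphic function on $D_j$, hence a number. When $\lambda =0$ the
forms $A$ patch to a global form, the {\em Higgs field}.

Let $M_{\rm Hod}(X,\log D)\to \aaa^1$ be the moduli space of triples
$(\lambda ,L,\nabla )$ such that $c_1(L)_{\qq}$ lies in the span of the $[D_j]$
\cite[\S 6.1]{weight2}. Tensor product makes it a group over $\aaa^1$. As for the
Picard scheme, trivializing $L$ at a base point removes the scalar automorphisms,
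and the moduli space is fine. So a holomorphic section over $\aaa^1$ amounts to a
{\em family} $(L_{\lambda},\nabla_{\lambda})$, meaning a holomorphic line bundle on
$\aaa^1\times X$ with local connection forms $A_{\lambda}$ depending holomorphically
on $\lambda$. The condition on $c_1$ holds for any such family: the Chern class
does not depend on $\lambda$, and at $\lambda =1$ we have the classical formula
$c_1(L)=-\sum \res_{D_j}(\nabla )[D_j]$ in $H^2(X,\cc )$ \cite[Appendix B]{EV}.

An element $g$ of the {\em gauge group} $\Gg =\zz^k$ replaces $L$ by
$L(\sum g_jD_j)$ without changing anything over $U$. It multiplies local frames by
$\prod z_j^{-g_j}$, so it subtracts $\lambda g_j$ from the residue along $D_j$.

\subsection{Monodromy}
\label{sub-monodromy}

The monodromy $\rho :H_1(U,\zz )\to \cc^{\ast}$ of a flat line bundle is normalized
so that $d+A$ has $\rho (\gamma )=\exp \int_{\gamma}A$. Thus a flat section continued
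along $\gamma$ is multiplied by $\rho (\gamma )^{-1}$. In a holomorphic family of
flat connections, $\rho (\gamma )$ is a holomorphic function of the parameter.
Here is the rank one case of Deligne's extension construction \cite{Deligne}.

\begin{lemma}
\label{rh}
Taking monodromy and residues gives a bijection from isomorphism classes of line
bundles with logarithmic $1$-connection, to pairs $(\rho ,r)$ consisting of a
character $\rho$ and a vector $r\in \cc^k$ with $\rho (\gamma_j)=\exp (2\pi ir_j)$.
\end{lemma}
\begin{proof}
Write the connection form on an adapted polydisc as in \eqref{closed}, and
multiply the frame by $\exp (-f)$. The new frame has connection form
$\sum r_j\, dz_j/z_j$, so it equals $\prod z_j^{r_j}\cdot v$ for a multivalued flat
section $v$. This gives the condition on $\rho (\gamma_j)$, and shows that $L$ is
determined by $r$ and the flat bundle on $U$. Conversely, given $(\rho ,r)$, the
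sections $\prod z_j^{r_j}\cdot v$ of the flat bundle with monodromy $\rho$ are
single-valued and differ by units on overlaps. They define the required extension.
\end{proof}

\subsection{Harmonic line bundles}
\label{sub-harmonic}

A {\em harmonic line bundle} $\Ee$ on $U$ consists of a $C^{\infty}$ hermitian line
bundle $(E,h)$, a unitary connection $d_h=\partial +\delbar$ and a $(1,0)$-form
$\theta$, satisfying $(\delbar +\theta )^2=0$ and $(d_h+\theta +\ov{\theta})^2=0$. It
is {\em tame} if $\theta$ extends to a section of $\Omega^1_X(\log D)$. Let
$M_{\rm har}(U)$ be the group of isomorphism classes of tame harmonic line bundles.

The first equation says that $d_h^2$ has type $(1,1)$ and $\delbar \theta =0$. The
second then reads $\partial \theta +d_h^2+\delbar\, \ov{\theta}=0$, and its three terms
have different types. So the equations just say that $d_h$ is flat and $\theta$
is closed. We may therefore write
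$$
\Ee =(\chi ,\theta ),
$$
where the monodromy $\chi$ of $d_h$ is an arbitrary unitary character of
$H_1(U,\zz )$, and $\theta$ is an arbitrary closed logarithmic one-form on $X$.

For each $\lambda \in \aaa^1$ there is a holomorphic line bundle
$\Ee^{\lambda}=(E,\delbar +\lambda \ov{\theta})$ on $U$, with $\lambda$-connection
$\nabla^{\lambda}=\lambda \partial +\theta$. When $\lambda \neq 0$ the associated flat
connection is $d_h+\lambda^{-1}\theta +\lambda \ov{\theta}$, with monodromy
\begin{equation}
\label{harmonodromy}
\rho_{\lambda}(\gamma )=\chi (\gamma )\exp \int_{\gamma}
(\lambda^{-1}\theta +\lambda \ov{\theta}).
\end{equation}

The {\em parabolic structure} is defined by growth conditions. For $b\in \rr^k$, let
$\Ee^{\lambda}_b$ be the sheaf on $X$ of holomorphic sections of $\Ee^{\lambda}$ whose
norm is locally $O(\prod |z_j|^{-b_j-\epsilon})$ for every $\epsilon >0$. The
{\em parabolic weight} of one of these extensions is the smallest $b$ which
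produces it.

\section{The Deligne glueing}
\label{sec-glue}

\subsection{The antipodal involution}
\label{sub-antipodal}

We recall the construction of \cite[\S\S 3.2, 3.3, 6.3]{weight2}. Describe a point
of $M_{\rm Hod}(X,\log D)$ over $\lambda \neq 0$ by coordinates $(\lambda ,\rho ,r)$,
where $(\rho ,r)$ corresponds to $\lambda^{-1}\nabla$ under Lemma \ref{rh}. Let
$\ov{X}$ be the manifold $X$ with the opposite complex structure, and use
coordinates $(\mu ,\rho',r')$ on $M_{\rm Hod}(\ov{X},\log \ov{D})$ in the same way.
Passing to $\ov{X}$ reverses the loops $\gamma_j$. The {\em Deligne--Hitchin space}
$M_{\rm DH}(X,\log D)\to \pp^1$ is the union of these two charts, glued by
\begin{equation}
\label{glue}
(\mu ,\rho',r')=(\lambda^{-1},\rho ,-r).
\end{equation}
The action of $g\in \Gg$ extends to the second chart as the action of $-g$.

The antiholomorphic involution $\sigma$ exchanges the charts by
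$$
(\lambda ,L,\nabla )\mapsto (-\ov{\lambda},\ov{L}^{\ast},-\ov{\nabla}^{\ast}).
$$
This replaces $\lambda^{-1}\nabla$ by the dual of its conjugate, so the image has
coordinates $(\mu ,\rho',r')=(-\ov{\lambda},\ov{\rho}^{\, -1},-\ov{r})$. Back in the
first chart,
$$
\sigma (\lambda ,\rho ,r)=(-1/\ov{\lambda},\ \ov{\rho}^{\, -1},\ \ov{r}).
$$
Hence an {\em invariant section}, that is an element of
$\Gamma (\pp^1,M_{\rm DH}(X,\log D))^{\sigma}$, is the same thing as a family
$(L_{\lambda},\nabla_{\lambda})$ over $\aaa^1$ whose coordinates satisfy
\begin{equation}
\label{real}
\rho_{-1/\ov{\lambda}}=\ov{\rho_{\lambda}}^{\, -1},\qquad
r(-1/\ov{\lambda})=\ov{r(\lambda )}\qquad (\lambda \neq 0).
\end{equation}
Indeed, these equations say exactly that the section over $\aaa^1$ agrees on the
overlap with its transform by $\sigma$, which is a holomorphic section over
$\pp^1-\{ 0\}$. The invariant sections form a group under tensor product.

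\subsection{The weight two property}
\label{sub-weighttwo}

By \eqref{glue}, the residues $\lambda r_j$ and $\mu r'_j$ in the two charts differ by
the factor $-\lambda^{-2}$, so the residue along $D_j$ takes values in
$\Oo_{\pp^1}(2)$. For an invariant section $s$, the function
$R_j(\lambda )=\res_{D_j}(\nabla_{\lambda})$ is entire, and \eqref{real} gives
$R_j(\lambda )=-\lambda^2\, \ov{R_j(-1/\ov{\lambda})}$. Comparing coefficients,
$$
R_j(\lambda )=\alpha_j-a_j\lambda -\ov{\alpha}_j\lambda^2,\qquad
(a_j,\alpha_j)\in \rr \times \cc .
$$
Following \cite[\S 5]{weight2}, define for $p\in \aaa^1$
\begin{equation}
\label{varpi}
(\varpi_p,\res_p)_{D_j}(s):=\bigl( a_j+2\, {\rm Re}(p\ov{\alpha}_j),\ R_j(p)\bigr) .
\end{equation}
For each $p$ these are coordinates on the three dimensional real space of pairs
$(a_j,\alpha_j)$, because $\res_p+p\varpi_p=(1+|p|^2)\alpha_j$. A gauge transformation
adds $g_j$ to $a_j$, hence adds $g_j(1,-p)$ to \eqref{varpi}.

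\section{Invariant sections in rank one}
\label{sec-general}

\subsection{Preferred sections}
\label{sub-preferred}

Let $\Ee =(\chi ,\theta )$ be a tame harmonic line bundle. Choose $a\in \rr^k$ with
$\chi (\gamma_j)=\exp (-2\pi ia_j)$, which determines $a$ up to $\zz^k$. Put
$$
\alpha_j:=\res_{D_j}(\theta ),\qquad
w_j(\lambda ):=a_j+2\, {\rm Re}(\lambda \ov{\alpha}_j).
$$

\begin{proposition}
\label{model}
The $(\Ee^{\lambda},\nabla^{\lambda})$ extend to a family
$s(\chi ,\theta ,a)=(L_{\lambda},\nabla^{\lambda})$ of logarithmic $\lambda$-connections
on $X$, such that
\begin{align}
\label{modelres}
\res_{D_j}(\nabla^{\lambda})&=\alpha_j-a_j\lambda -\ov{\alpha}_j\lambda^2,\\
\label{modelpar}
\Ee^{\lambda}_b&=L_{\lambda}\Bigl( \sum \lfloor b_j-w_j(\lambda )\rfloor D_j\Bigr)
\quad \mbox{for all } b\in \rr^k.
\end{align}
This family is an invariant section, and its Higgs field at $\lambda =0$ is $\theta$.
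Its transform by $g\in \Gg$ is $s(\chi ,\theta ,a+g)$, and
$$
s(\chi ,\theta ,a)\otimes s(\chi',\theta',a')=s(\chi \chi',\theta +\theta',a+a').
$$
\end{proposition}
\begin{proof}
On an adapted polydisc $V$ write $\theta =\sum \alpha_j\, dz_j/z_j+df$. The function
$\phi :=\sum \ov{\alpha}_j\log |z_j|^2+\ov{f}$ on $V\cap U$ satisfies
$$
\delbar \phi =\ov{\theta},\qquad \partial \phi =\sum \ov{\alpha}_j\frac{dz_j}{z_j}.
$$
Take a multivalued $d_h$-flat section $v$ of norm one, and set
$$
e_{\lambda}:=\exp (-\lambda \phi )\prod z_j^{-a_j}\cdot v .
$$
This is single-valued by the choice of $a$, and
$(\delbar +\lambda \ov{\theta})e_{\lambda}=0$. So it is a holomorphic frame of
$\Ee^{\lambda}$ on $V\cap U$. We have
\begin{align}
\label{frameconn}
\nabla^{\lambda}e_{\lambda}&=
\Bigl( \sum (\alpha_j-a_j\lambda -\ov{\alpha}_j\lambda^2)\frac{dz_j}{z_j}+df\Bigr) e_{\lambda},\\
\label{framenorm}
|e_{\lambda}|_h&=|\exp (-\lambda \ov{f})|\, \prod |z_j|^{-w_j(\lambda )}.
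\end{align}
The ratio of the frames coming from two polydiscs is holomorphic in
$(\lambda ,z)$ away from $\aaa^1\times D$. By \eqref{framenorm}, this ratio and its
inverse are locally bounded along $\aaa^1\times D$, so it extends to a unit by
Riemann's extension theorem. Thus the $e_{\lambda}$ define a holomorphic line bundle
on $\aaa^1\times X$. Formula \eqref{frameconn} shows that we obtain a family of
logarithmic $\lambda$-connections, with residues \eqref{modelres} and Higgs field
$\theta$.

For $u$ holomorphic on $V\cap U$, formula \eqref{framenorm} says that $ue_{\lambda}$
belongs to $\Ee^{\lambda}_b$ if and only if $u$ is locally
$O(\prod |z_j|^{-(b_j-w_j(\lambda ))-\epsilon})$ for all $\epsilon >0$. By Laurent
expansion, this means that $u$ has a pole of order at most
$\lfloor b_j-w_j(\lambda )\rfloor$ along each $D_j$. This proves \eqref{modelpar}.

The substitution $\lambda \mapsto -1/\ov{\lambda}$ takes
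$\lambda^{-1}\theta +\lambda \ov{\theta}$ to minus its conjugate, and takes
$r_j(\lambda )=\lambda^{-1}\alpha_j-a_j-\lambda \ov{\alpha}_j$ to its conjugate. In view of
\eqref{harmonodromy}, this gives the invariance condition \eqref{real}. The last two
assertions are visible on the formula for $e_{\lambda}$.
\end{proof}

The {\em preferred section} of $\Ee$ is defined in \cite[\S 6.6]{weight2} as
$\lambda \mapsto (\Ee^{\lambda}_{b(\lambda )},\nabla^{\lambda})$, where $b(\lambda )$ moves
continuously and avoids the jumps of the parabolic structure. By \eqref{modelpar}
the integers $g_j=\lfloor b_j(\lambda )-w_j(\lambda )\rfloor$ are then constant, and
the section is $s(\chi ,\theta ,a+g)$. Its continuation to the second chart is given
by the same construction on $\ov{X}$, applied to $(\chi ,\ov{\theta},-a-g)$, as one
sees from \eqref{harmonodromy}, \eqref{glue} and \eqref{modelres}. So the class
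$\Pp (\Ee )$ of the preferred section modulo $\Gg$ is the class of
$s(\chi ,\theta ,a)$.

\begin{theorem}[{\cite[Theorem 6.4]{weight2}}]
\label{main}
The map
$$
\Pp :M_{\rm har}(U)\to \Gamma (\pp^1,M_{\rm DH}(X,\log D))^{\sigma}/\Gg
$$
is an isomorphism of groups.
\end{theorem}

The proof is in \S\ref{sub-proof}.

\subsection{Residues and parabolic weights}
\label{sub-weights}

The interpretation of the three real parameters of \S\ref{sub-weighttwo} is
already contained in the local computation.

\begin{theorem}[{\cite[Theorem 6.7]{weight2}}]
\label{weights}
For every $\Ee \in M_{\rm har}(U)$, every component $D_j$ and every $p\in \aaa^1$, the
element
$$
(\varpi_p,\res_p)_{D_j}(\Pp (\Ee ))\in \frac{\rr \times \cc}{(1,-p)\cdot \zz}
$$
consists of the parabolic weight and the residue of $(\Ee^p,\nabla^p)$ along $D_j$.
\end{theorem}
\begin{proof}
By \eqref{modelres}, the parameters attached to $s(\chi ,\theta ,a)$ in
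\S\ref{sub-weighttwo} are the $(a_j,\alpha_j)$ used to construct it. So \eqref{varpi}
equals $(w_j(p),\res_{D_j}(\nabla^p))$, with the residue taken on $L_p$. By
\eqref{modelpar}, $w(p)$ is the smallest $b$ for which $\Ee^p_b=L_p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{sub-proof}

We start with the sections which have no Higgs field.

\begin{lemma}
\label{liouville}
An invariant section $(L_{\lambda},\nabla_{\lambda})$ with $\nabla_0=0$ is of the form
$s(\chi ,0,a)$.
\end{lemma}
\begin{proof}
In local frames $\nabla_{\lambda}=\lambda d+A_{\lambda}$ with $A_0=0$, so
$A_{\lambda}/\lambda$ is holomorphic at $\lambda =0$. Therefore
$$
\delta_{\lambda}:=d+A_{\lambda}/\lambda
$$
is a holomorphic family of logarithmic $1$-connections on the $L_{\lambda}$, defined
for {\em all} $\lambda \in \aaa^1$. (Integrability and the rule for changing frames
hold at $\lambda =0$ by continuity.) The monodromies $\rho_{\lambda}(\gamma )$ and the
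residues $r_j(\lambda )$ of $\delta_{\lambda}$ are entire functions of $\lambda$, and
$\rho_0(\gamma )\neq 0$.

By \eqref{real}, these functions tend to the finite limits
$\ov{\rho_0(\gamma )}^{\, -1}$ and $\ov{r_j(0)}$ as $\lambda \to \infty$. By
Liouville's theorem they are constant, say $\rho_{\lambda}=\chi$ and $r(\lambda )=-a$.
Now \eqref{real} says that $\chi$ is unitary and $a$ is real.

By Lemma \ref{rh} we have $\chi (\gamma_j)=\exp (-2\pi ia_j)$, and every
$(L_{\lambda},\delta_{\lambda})$, including the one at $\lambda =0$, is isomorphic to the
logarithmic connection $(L,\delta )$ with monodromy $\chi$ and local frames
$\prod z_j^{-a_j}\cdot v$. So our section is $\lambda \mapsto (L,\lambda \delta )$, which
is $s(\chi ,0,a)$.
\end{proof}

The map $\Pp$ is a homomorphism by Proposition \ref{model}. It is injective,
because $\Pp (\chi ,\theta )$ determines $\theta$ as its Higgs field at $\lambda =0$,
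and then determines $\chi$ by \eqref{harmonodromy} at $\lambda =1$.

For surjectivity, let $s$ be an invariant section and let $\theta$ be its Higgs
field at $\lambda =0$. This is a global logarithmic form. It is closed, since
locally $\theta =A_0$ and $dA_{\lambda}=0$ for $\lambda \neq 0$. The invariant section
$s\otimes s(1,\theta ,0)^{-1}$ has zero Higgs field, so by Lemma \ref{liouville} it
equals some $s(\chi ,0,a)$. Hence
$$
s=s(\chi ,0,a)\otimes s(1,\theta ,0)=s(\chi ,\theta ,a),
$$
and the class of $s$ is $\Pp (\chi ,\theta )$. \qed

\section{Further remarks}
\label{sec-remarks}

The inverse of $\Pp$ is explicit. Since $\theta +\ov{\theta}$ is real,
\eqref{harmonodromy} shows that the harmonic bundle of an invariant section
$(L_{\lambda},\nabla_{\lambda})$ is $(\rho_1/|\rho_1|,\nabla_0)$.

Projectivity of $X$ served only to provide the moduli space. If invariant sections
are defined as families satisfying \eqref{real}, up to isomorphism at each
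$\lambda$, then the proof applies to a connected complex manifold which need not be
compact or K\"ahler. Hodge theory enters for other questions, such as the
existence of an invariant section through a prescribed point, or the description
of the identity component of $M_{\rm DH}$ by the mixed Hodge structure on $H^1(U)$
\cite[Theorem 6.3]{weight2}. These play no part in Theorems \ref{main} and
\ref{weights}.

In higher rank, tensoring with a line bundle cancels only the trace of the Higgs
field, so the reduction to Lemma \ref{liouville} is unavailable. The conclusion
fails as well: in rank two over a compact curve there are invariant sections which
are not preferred sections \cite{BHR} \cite{HellerHeller}.

\end{document}
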